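# Radial parts for Vinberg θ-representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levasseur proved that the radial parts of invariant differential operators form a spherical rational Cherednik algebra when the quotient is one-dimensional. We prove this for every θ-representation, of any rank and order and with any twist, and for every polar representation with a real Weyl group. For a class of polar representations with toral generic stabiliser we also determine the kernel.

## 1. Introduction

Let $G$ be a connected reductive complex group. Let $V$ be a polar representation [DK] with Cartan subspace $\mathfrak h$, Weyl group $W$ and rank $r=\dim\mathfrak h$. Levasseur [Le] asked whether the radial parts of $\mathcal D(V)^G$ always form a spherical Cherednik algebra. He singled out two classes, representations of rank one and θ-representations, and settled the first.

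### Known results

Let $\delta^\varsigma$ be a product of complex powers of the irreducible factors of the discriminant. Let $\chi$ be its weight, and let $\mathfrak g_\chi=\{\xi_V-\chi(\xi):\xi\in\mathfrak g\}$. Put
$$\operatorname{rad}_\varsigma(D)(f)=\delta^{-\varsigma}D(\delta^\varsigma f)|_{\mathfrak h}\qquad (f\in\mathbb C[V]^G=\mathbb C[\mathfrak h]^W).$$

Bellamy, Levasseur, Nevins and Stafford [BLNS, §1] proved that $\operatorname{rad}_\varsigma$ maps $\mathcal D(V)^G$ into a spherical Cherednik algebra $A_\kappa$, with $\kappa=\kappa(\varsigma)$. They proved surjectivity in four cases:

- $A_\kappa$ is simple;
- $V$ is a symmetric space;
- $W$ is a Weyl group with no factor of type $E$ or $F$;
- $r\le1$.

The kernel always contains $(\mathcal D(V)\mathfrak g_\chi)^G$. They proved equality for symmetric spaces with $\varsigma=0$ and $A_\kappa$ simple, extending [LS]. Cyclic quivers are treated in [Ob, Go].

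The commutative counterpart of $\operatorname{rad}_\varsigma$ is
$$\operatorname{res}:\mathbb C[V\oplus V^*]^G\longrightarrow A:=\mathbb C[\mathfrak h\oplus\mathfrak h^*]^W .$$
It is surjective for adjoint representations [Jo] and symmetric spaces [Te]. Tevelev posed the problem of an analogue for θ-groups.

Let $\mu$ be the moment map. Bulois, Lehn, Lehn and Terpereau [BLLT] conjectured that $\mathbb C[\mu^{-1}(0)]^G_{\rm red}\cong A$ for visible polar $V$. They proved:

**(LF)** If $V$ is polar, visible and stable, with finite generic stabiliser, then $\mathbb C[\mu^{-1}(0)]^G\cong A$.

Here *visible* means that the null cone has finitely many orbits, and *stable* means that the generic orbit is closed.

### Results

**Theorem A.** *Suppose that (a) $V$ is a θ-representation, or (b) $V$ is polar and $W$ is a real reflection group. Then $\operatorname{res}$ is surjective. For every $\varsigma$ the map $\operatorname{rad}_\varsigma:\mathcal D(V)^G\to A_\kappa$ is surjective, and each element of $A_\kappa$ lifts to an operator of the same order.*

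**Corollary.** *The conjecture of [BLLT] holds for all θ-representations.*

Now let $V$ be visible, stable and polar, and suppose that $T=Z_G(\mathfrak h)^\circ$ is a torus. Put $L=Z_G(T)$ and $M=V\oplus V^*$. Call $V$ *balanced* if, for the grading defined by some generic cocharacter of $T$,
$$\det M_{>0}\cong(\det\mathfrak g_{>0})^{\otimes2}\quad\text{as $L$-modules.}$$
The two characters always agree on $T$, because $V\cong\mathfrak h\oplus\mathfrak g/\operatorname{Lie}T$ as a $T$-module. So the condition holds whenever $L/T$ is semisimple.

**Theorem B.** *If $V$ is balanced, then $\mathbb C[\mu^{-1}(0)]^G\cong A$, where $\mu^{-1}(0)$ is the scheme-theoretic fibre. For every $\varsigma$, the map $\operatorname{rad}_\varsigma$ induces a filtered isomorphism*
$$(\mathcal D(V)/\mathcal D(V)\mathfrak g_\chi)^G\cong A_\kappa .$$

For adjoint representations this recovers [LS] and [LNY]. Further examples, including an infinite family, are in §7.

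The preprint [Pol] announces a restriction theorem for commuting varieties of polar representations, with an application to the conjecture of [BLLT]. I have not checked its proof and do not use it. It may overlap with the Corollary and with the commutative part of Theorem A, from which the statement on operators follows by Lemma 2.1. The recent paper [BFM] still takes the lifting of invariant vector fields as a hypothesis. Theorem B does not follow from a statement about reduced varieties.

I do not settle surjectivity for arbitrary polar representations.

## 2. Symbols and real Weyl groups

We use the following facts from [DK] and [BLLT, §3]. For a suitable maximal compact subgroup $K$ and $K$-invariant Hermitian form, there is an orthogonal decomposition
$$V=\mathfrak h\oplus\mathfrak g\mathfrak h\oplus U .$$
The group $W$ is realised in $K$. For generic $x\in\mathfrak h$ we have $\mathfrak gx=\mathfrak g\mathfrak h$ and $\mathbb C[U]^{G_x}=\mathbb C$.

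Identify $\mathfrak h^*$ with the annihilator of $\mathfrak g\mathfrak h\oplus U$. Then
$$df_x\in\mathfrak h^*\qquad(f\in\mathbb C[V]^G,\ x\in\mathfrak h).\tag{1}$$
Points of $\mathfrak h\oplus\mathfrak h^*$ have closed $G$-orbits.

The image $B$ of $\operatorname{res}$ is a bigraded Poisson subalgebra of $A$ with the same fraction field. It contains $\mathbb C[\mathfrak h]^W$, $\mathbb C[\mathfrak h^*]^W$ and $q=\sum x_iy_i$. In particular $B=A$ when $r\le1$.

**Lemma 2.1.** *For the order filtrations, $\operatorname{gr}\operatorname{rad}_\varsigma=\operatorname{res}$.*

*Proof.* We have $\operatorname{gr}\mathcal D(V)^G=\mathbb C[V\oplus V^*]^G$ and $\operatorname{gr}A_\kappa=A$. If $D$ has order at most $k$ and $f$ is invariant, the $k$-fold commutator of $D$ with $f$ is $k!\,\sigma_k(D)(x,df_x)$. The homomorphism $\operatorname{rad}_\varsigma$ is restriction on invariant functions. It therefore does not increase order, and it preserves this identity. For generic $x\in\mathfrak h$, the differentials $df_x$ fill $\mathfrak h^*$ by (1). ∎

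By induction on order, Theorem A reduces to proving $B=A$.

**Proof of Theorem A(b).** Choose a $W$-stable real form $\mathfrak h_{\mathbb R}$ on which the Hermitian form is real. Its quadratic form extends to a $G$-invariant quadratic form on $V$, with associated bilinear form $\beta$. Define a $K$-equivariant antilinear map $\iota$ by $\langle\iota v,v'\rangle=\beta(v,v')$, and put $V_{\mathbb R}=V^\iota$. By (1), $\mathfrak h_{\mathbb R}\subset V_{\mathbb R}$. On $V_{\mathbb R}$ the Hermitian form equals $\beta$, so it is real.

Let $x\in\mathfrak h_{\mathbb R}$ be generic. A vector $v\in V_{\mathbb R}$ orthogonal to $\mathfrak h_{\mathbb R}+T_x(Kx)$ lies in $U$. Hence $|v|^2=\beta(v,v)=0$. Thus $V_{\mathbb R}$ is a polar representation of $K$ with section $\mathfrak h_{\mathbb R}$.

Tevelev's theorem, as extended in [Me, §2], says that multivariable restriction to a section is surjective for polar representations of compact groups. So $\mathbb R[V_{\mathbb R}^2]^K\to\mathbb R[\mathfrak h_{\mathbb R}^2]^W$ is onto. The complexification of $V_{\mathbb R}$ is a direct summand of $V$, and $\beta$ identifies it with its dual, taking $\mathfrak h$ to $\mathfrak h^*$. Hence $B=A$. ∎

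## 3. Preliminaries on θ-representations

In §§3–6, $\mathfrak g=\bigoplus\mathfrak g_i$ is the ambient graded Lie algebra. The automorphism $\theta$ acts on $\mathfrak g_i$ by $\zeta^i$, where $\zeta$ is a primitive $m$-th root of unity. The connected group $G_0$ acts on $V=\mathfrak g_1$ and on $V^*=\mathfrak g_{-1}$.

The assertion $B=A$ is compatible with products, and the centre of $\mathfrak g$ contributes a trivial representation. A cycle of simple factors gives the same linear group as one factor with the return automorphism. If the order of the automorphism exceeds that of the relevant eigenvalue, pass to the fixed algebra of the corresponding power. By induction on dimension, we may assume that $\mathfrak g$ is simple and $\theta$ has order $m$. By §2 we may also assume $m\ge3$ and $r\ge2$.

We recall some facts from [Vi]. The representation is visible, and $\mathfrak h$ is a maximal space of commuting semisimple elements of $\mathfrak g_1$. Let $S$ be the smallest torus whose Lie algebra $\mathfrak s$ contains $\mathfrak h$. Then $\dim\mathfrak s=\varphi(m)r$, and the eigenvalues of $\theta$ on $\mathfrak s$ are primitive $m$-th roots of unity. Decompose under $\mathfrak s$:
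$$\mathfrak g=\mathfrak l\oplus\bigoplus_{\lambda\ne0}\mathfrak g^\lambda,\qquad \mathfrak l=\mathfrak s\oplus\mathfrak l',\qquad \mathfrak l'\perp\mathfrak s .$$
The group $\langle\theta\rangle$ permutes the nonzero weights freely. We have $\mathfrak h^*=\mathfrak s_{-1}$ and $U=\mathfrak l'_1$, and

**(N)** $\mathfrak l_1'$ consists of nilpotent elements. In particular $\dim\mathfrak l'_1\le\dim\mathfrak l'_0$, by visibility.

Choose a θ-stable compact form whose conjugation preserves $\mathfrak s$, and let $x\mapsto x^*$ be the Hermitian adjoint. Then $\lambda(x^*)=\overline{\lambda(x)}$ on $\mathfrak s$.

**Lemma 3.1.** *For each weight $\lambda\neq0$, the hyperplane $H=\ker\lambda|_{\mathfrak h}$ is a mirror of $W$. The group $W$ is irreducible.*

*Proof.* The centraliser of $H$ is a graded reductive algebra whose little Weyl group lies in $W$ and fixes $H$ pointwise. If that group were trivial, every linear form on $\mathfrak h$ would extend to an invariant. By (1), the degree-zero part of the centraliser would then commute with $\mathfrak h^*$. This fails for $\sum_j\theta^je$ with $0\ne e\in\mathfrak g^\lambda$.

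If $\mathfrak h$ split into two nonzero $W$-stable summands, each nonzero weight would vanish on exactly one of them. The weight spaces of the two kinds would generate nonzero commuting ideals of $\mathfrak g$. ∎

**Proof of the Corollary, given Theorem A.** By Kempf–Ness, a closed orbit in $\mu^{-1}(0)$ contains a pair with $[x,y]=0$ and $[x,x^*]+[y,y^*]=0$. The identity
$$([x,x^*],[y,y^*])=\|[x,y^*]\|^2-\|[x,y]\|^2$$
gives $[x,x^*]=[y,y^*]=[x,y^*]=0$. So $x$ and $y^*$ lie in a common Cartan subspace, and $y$ lies in its algebraic hull. The orbit therefore meets $\mathfrak h\oplus\mathfrak h^*$. Hence $\operatorname{res}$ is injective on $\mathbb C[\mu^{-1}(0)]^{G_0}_{\rm red}$. ∎

## 4. Classical types

Apart from triality, there are three cases.

1. $\mathfrak g=\mathfrak{sl}(E)$ and $\theta=\operatorname{Ad}\gamma$.
2. $\mathfrak g=\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$, and $\theta=\operatorname{Ad}\gamma$ for an isometry $\gamma$ of the form $\beta$.
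3. $\mathfrak g=\mathfrak{sl}(E)$ and $\theta x=-x^\dagger$, where $\dagger$ is the adjoint for a nondegenerate bilinear form $\beta$. Here $\theta^2=\operatorname{Ad}\gamma$, where $\beta(v,u)=\beta(u,\gamma v)$.

Let $\mu_n$ be $\langle\zeta\rangle$, $\langle\zeta,-1\rangle$ or $\langle-\zeta\rangle$, respectively. Let $\hat G\subset GL(E)$ be the group preserving $\gamma$ and, where defined, $\beta$.

We use Vinberg's description [Vi, §7]; see also [Lv]. In suitable coordinates, the nonzero weights of $\mathfrak h$ on $E$ are the $\epsilon x_i$ with $\epsilon\in\mu_n$, all with the same multiplicity $k$. The group $N_{\hat G}(\mathfrak h)$ acts on $\mathfrak h$ as $\hat W=G(n,1,r)$.

The corresponding weights on $\mathfrak h^*$ are $\epsilon^{-1}y_i$. By Weyl's theorem, $\mathbb C[\mathfrak h\oplus\mathfrak h^*]^{\hat W}$ is generated by
$$p_{a,b}=\sum_i x_i^ay_i^b,\qquad a\equiv b\pmod n,\quad a+b>0 .$$
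These lie in $B$, since $\operatorname{tr}_E(x^ay^b)$ restricts to $nk\,p_{a,b}$. So suppose $W\ne\hat W$.

The group $\pi_0(\hat G)$ is detected by the determinants on those eigenspaces $E_{\pm1}$ of $\gamma$ where $\beta$ is symmetric. Thus $\hat W/W$ is an elementary abelian 2-group. As $W$ is a normal irreducible reflection subgroup, it contains $G(n,n,r)$. Hence $n=2d$ and $W=G(n,2,r)$.

The remaining invariants are spanned by the products $\prod_i h(x_i,y_i)$, where
$$h\in\operatorname{span}\{x^ay^b:a-b\equiv d\bmod n\}.$$
The nontrivial character of $\hat W/W$ comes from $\prod_{c\in I}\det_{E_c}$ for a nonempty set $I$ of such eigenvalues. It is trivial on $Z_{\hat G}(\mathfrak h)$. So for $c\in I$, the space $E_c$ meets the zero weight space trivially: otherwise a reflection in the intersection would centralise $\mathfrak h$.

*Case 2 with $m$ odd, or case 3.* The group $\langle\theta\rangle$ freely permutes the factors $\mathfrak{gl}_k$ of $\mathfrak l$ belonging to nonzero weights, with $r$ orbits. Maximality of $\mathfrak h$ gives $k=1$.

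Fix $c\in I$ and an ordering of the factors in $h$. The operator $h(x,y)$ preserves $E_c$. On $\mathfrak h\oplus\mathfrak h^*$ it is skew, with eigenvalues $\pm h(x_i,y_i)$ on $E_c$. The Pfaffian of its skew part is a $G_0$-invariant restricting to a nonzero multiple of $\prod h(x_i,y_i)$.

*Case 2 with $m$ even.* Here $\beta$ is symmetric and $\gamma^m=1$. On each factor $\mathfrak{gl}_k$, the map $\theta^d$ is minus the transpose for the symmetric form $\beta(u,\gamma^dv)$. Again $k=1$.

Each block $\bigoplus_\epsilon E^{\epsilon x_i}$ contributes one dimension to each of $E_1$ and $E_{-1}$. Multiplication by $-1$ on a single block centralises $\mathfrak h$, so $I=\{1,-1\}$. The determinant of $h(x,y):E_1\to E_{-1}$ is the required invariant.

Thus $B=A$ in the classical types.

## 5. Poisson generators in rank two

The use of Poisson generation goes back to Wallach [Wa]. Put $u_i=x_iy_i$ and $g_d^\pm=x_1^dy_2^d\pm x_2^dy_1^d$.

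**Lemma 5.1.** *Let $r=2$. Each of the following implies $B=A$.*

- (a) *$W=G(n,1,2)$ and $p_{2,2}\in B$.*
- (b) *$W=G(2d,2,2)$ and $p_{2,2},g_d^+\in B$.*
- (c) *$W=G_8$, and $B$ has elements not divisible by $q$ in bidegrees $(5,1),(4,4),(1,5)$.*
- (d) *$W=G_5$, and $B$ has elements not divisible by $q$ in bidegrees $(3,3),(7,1),(4,4),(1,7)$.*

*Proof.* (a) Starting from $p_{jn,0}$ and $p_{0,jn}$, the identity $\{p_{a,b},p_{2,2}\}=2(a-b)p_{a+1,b+1}$ gives every generator with $a\ne b$. The $p_{a,a}$ are polynomials in $q$ and $p_{2,2}$.

(b) As in (a), $B$ contains the $G(2d,1,2)$-invariants. Over these, the remaining invariants are generated by $(x_1x_2)^d$, $(y_1y_2)^d$, $g_d^+$, and the products of $g_d^-$ with
$$u_1-u_2,\qquad x_1^{2d}-x_2^{2d},\qquad y_1^{2d}-y_2^{2d}.$$
These products lie in $B$ by the identities
$$\{p_{2,2},g_d^+\}=-2d(u_1-u_2)g_d^-,\qquad (x_1^{2d}-x_2^{2d})g_d^-=p_{2d,0}\,g_d^+-2(x_1x_2)^dp_{d,d}$$
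and the analogue of the second with $x$ and $y$ exchanged.

(c), (d) Substitute $y=\tau(-x_2,x_1)$. This identifies $A/qA$ with the span of the elements $\phi\tau^b$, where $\phi$ is a binary form of character $\det^b$ and $0\le b\le\deg\phi$.

Let $e=4$ for $G_8$ and $e=3$ for $G_5$. Let $h$ be the product of the mirror equations, of degree $6$ or $8$ respectively. Let $f$ be the lowest nonconstant invariant, of degree $8$ or $6$. Let $j$ be their Jacobian, of degree $12$. These are Klein's octahedral forms, and $\mathbb C[\mathfrak h]^W=\mathbb C[f,j]$.

For $0\le b<e$, the forms of character $\det^b$ are $h^b\mathbb C[f,j]$. Since $\deg h\equiv2$ and $\deg f\equiv\deg j\equiv0\pmod e$, the algebra $A/qA$ is generated by
$$h\tau^b\ \ (b\equiv1\bmod e),\qquad f\tau^b,\ j\tau^b\ \ (b\equiv0\bmod e).$$
The hypotheses supply the first two families. So $B$ contains all elements of $A$ of degree at most $8$.

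If $\deg\phi=a+b$, then $\frac{a!}{(a+b)!}(y_2\partial_1-y_1\partial_2)^b\phi\in A$ lifts $\phi\tau^b$. Differentiation shows that the bracket of two such lifts is, modulo $q$,
$$-\frac{ab'+a'b}{(a+b)(a'+b')}\operatorname{Jac}(\phi,\phi')\,\tau^{b+b'-1}.$$
Take $\phi=h$ and $\phi'=f$. Then $a,b>0$, so the coefficient is nonzero, and we obtain every $j\tau^b$. Hence $A=B+qA$, which gives $A=B$ by induction on degree. ∎

## 6. Exceptional types and triality

If $\mathfrak l_0=0$, then $V$ is stable with finite generic stabiliser, and (LF) applies. This includes the case $\dim\mathfrak s=\operatorname{rk}\mathfrak g$.

So assume $4\le\varphi(m)r<\operatorname{rk}\mathfrak g$. Then $\mathfrak g$ has type $E$, $m\in\{3,4,6\}$, $r\in\{2,3\}$ and $\mathfrak s=\mathfrak h\oplus\mathfrak h^*$.

Choose a θ-stable Cartan subalgebra $\mathfrak t\supset\mathfrak s$. Put $w=\theta|_{\mathfrak t}$, whose $\zeta$-eigenspace is $\mathfrak h$. Let $\Psi$ be the set of roots lying in $\mathfrak s$, and let $\omega$ be a primitive cube root of unity. Put $\sigma=\theta$ if $m=3$ and $\sigma=\theta^2$ if $m=6$. Kac's normal form [Ka, Ch. 8] shows that $\sigma$ is induced by an element of $G_0$. So in these two cases $W$ contains the scalar $\omega$.

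**Lemma 6.1.** *One of the following holds.*

1. *$m=4$, $r=2$, and $W$ is real, $G(4,1,2)$ or $G(4,2,2)$.*
2. *$\Psi=D_4$, and $(m,W)$ is $(4,G_8)$ or $(6,G_5)$.*
3. *$m\in\{3,6\}$, $\sigma|_{\mathfrak t}$ has Carter type $rA_2$, and $\Psi=2A_2$ or $E_6$.*

*Proof.* The $(-1)$-eigenspace of an involution in $W(E_n)$ is spanned by a parabolic subsystem whose Weyl group contains $-1$. In ranks $2,4,6$ the possibilities are $2A_1,4A_1,D_4,D_6$.

Let $m=4$. Then $\mathfrak s$ is the $(-1)$-eigenspace of $w^2$. Suppose $\Psi=D_6$. Then $w|_{\mathfrak s}$ has three negative 2-cycles, so it interchanges the half-spin representations. This is impossible in $E_7$, where only one of them occurs. In $E_8$ it makes $\theta$ interchange the factors of $\mathfrak l'=\mathfrak{sl}_2^2$. By (N), $\theta^2$ is then trivial on $\mathfrak l'$, so it defines a symmetric pair of rank $6$. But the symmetric pairs of $E_8$ have ranks $4$ and $8$.

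Hence $r=2$ and $W\subset GL_2(\mathbb Z[i])$. The Shephard–Todd list gives case 1 or $W=G_8$. If $\Psi=4A_1$, its two θ-orbits give a $W$-stable pair of lines. So $W=G_8$ forces $\Psi=D_4$.

Let $m=3$ or $6$. By [Ca], $\sigma|_{\mathfrak t}$ has type $kA_2$ with $r\le k\le4$. If $k=r$ we are in case 3.

Otherwise $m=6$. The span of $kA_2$ carries a root system $E_6$ or $E_8$. It splits into two σ-stable eigenspaces of $w^3$, one of which is $\mathfrak s$. Among the four systems listed above, only $D_4$ has an automorphism of order three without nonzero fixed vectors. For $k=4$ this gives $\Psi=D_4$. For $k=3$, one of $\pm w^3$ lies in $W(E_6)$, which gives the same conclusion.

The centraliser of $\theta$ in $\operatorname{Aut}D_4=W(F_4)$ is $G_5$ [Sp]. Its only irreducible reflection subgroup containing $\omega$ is $G_5$ itself. ∎

### 6.1. Case 1: Hessians

Real $W$ is covered by §2. For an invariant $f$, let $H_x$ be the derivative of $\nabla f:\mathfrak g_1\to\mathfrak g_{-1}$ at a generic $x\in\mathfrak h$.

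Equivariance gives $H_x[\xi,x]=[\xi,\nabla f(x)]$ for $\xi\in\mathfrak g_0$. For $u\in U$, the element $\nabla f(x+u)$ commutes with $x+u$, so it lies in $\mathfrak l$. As $f|_{\mathfrak h+U}$ factors through $\mathfrak h$, it equals $\nabla f(x)$. Thus $H_xU=0$, and
$$\|H_x\|^2=\|\operatorname{Hess}_x(f|_{\mathfrak h})\|^2+\frac1m\sum_{\lambda\ne0}\dim\mathfrak g^\lambda\left|\frac{\lambda(\nabla f(x))}{\lambda(x)}\right|^2 .\tag{2}$$
The left side is a $K$-invariant real polynomial on $V$. Replacing $\bar x$ by $y$ therefore gives an element of $B$.

Put $s_1=u_1-u_2$, $s_2=g_1^+$ and $s_3=-ig_1^-$, so that $\sum s_i^2=q^2$. The mirrors form three pairs:
$$x_1x_2=0,\qquad x_1=\pm x_2,\qquad x_1=\pm ix_2 .$$
Using Lemma 3.1, let $m_1,m_2,m_3\ge0$ be the total coefficient in (2) of one mirror from each pair. For $f=(x_1^4+x_2^4)/4$, formula (2) becomes
$$(9+m_1)(|x_1|^4+|x_2|^4)+2m_2|x_1^2+x_2^2|^2+2m_3|x_1^2-x_2^2|^2+2(m_2+m_3)|x_1x_2|^2 .$$
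Doubling and subtracting a multiple of $q^2$ gives
$$F_1=(9+m_1-m_2-m_3)s_1^2-4m_2s_3^2-4m_3s_2^2\in B .$$

If $W=G(4,1,2)$, then $m_2=m_3$ and $F_1\equiv(9+m_1+2m_2)s_1^2\pmod{q^2}$. So $p_{2,2}\in B$.

If $W=G(4,2,2)$, its unitary normaliser permutes the three indices. Applying (2) to the transforms of $f$ gives the analogous elements $F_2,F_3\in B$.

Suppose a nonzero functional $s_i^2\mapsto t_i$ kills $q^2,F_1,F_2,F_3$. Then $\sum t_i=0$, and adding the other three equations gives $\sum m_it_i=0$. These equations now read
$$(3-m_i+m_j+m_k)\,t_i=0,\qquad\{i,j,k\}=\{1,2,3\}.$$
At least two of the $t_i$ are nonzero. This forces some $m_k=-3$, which is impossible. So all $s_i^2$ lie in $B$, and hence so do $p_{2,2}$ and $g_2^+$.

Lemma 5.1 gives $B=A$ for both groups.

### 6.2. Case 2: traces and a Casimir operator

The nonzero weights of $\mathfrak s$ form a root system $F_4$. Long weights have multiplicity $1$. Short weights have multiplicity $c=2,4,8$ in $E_6,E_7,E_8$.

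Let $L_k$ and $S_k$ be the sums of $k$-th powers of the long and short weights. The $W(F_4)$-invariants of degree $6$, and those of degree $8$, are one-dimensional modulo $q$. Evaluating at $(1,\omega,\omega^2,0)$ and at $(1,i,0,0)$ gives $(L_6,S_6)=(-144,18)$ and $(L_8,S_8)=(80,5)$, respectively. Thus
$$\operatorname{tr}\operatorname{ad}(x+y)^6\equiv(c-8)S_6,\qquad \operatorname{tr}\operatorname{ad}(x+y)^8\equiv(c+16)S_8\pmod q .$$
So $S_6,S_8\in B+qA$, except possibly for $S_6$ in type $E_8$.

In $E_8$ we have $\mathfrak l'=\mathfrak{so}_8$. Normalise roots to have square length $2$, and write $C_{\mathfrak a}$ for the Casimir operator of a subalgebra $\mathfrak a$. Since $\langle\theta\rangle$ acts freely on the nonzero weights, the $\mathfrak s$-weight-zero part of $mC_{\mathfrak g_0}$ is
$$mC_{\mathfrak l_0}+C_{\mathfrak g}-C_{\mathfrak l}.$$
Here $C_{\mathfrak g}=60$. The operator $C_{\mathfrak l}$ acts by $2$ on long weight spaces and by $8$ on short ones. With $d=\dim\mathfrak l_0$, the operator $C_{\mathfrak l_0}$ has trace $0$ and $2d$ on these spaces. Hence $B$ contains
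$$m\operatorname{tr}\big(C_{\mathfrak g_0}\operatorname{ad}(x+y)^6\big)=58(L_6+8S_6)+2(md-24)S_6 .$$

Suppose $md=24$. Kac's classification leaves these possibilities for $\theta$ on $\mathfrak{so}_8$:

| $m$ | $d$ | Kac coordinates | $\dim\mathfrak l'_1$ |
|---|---|---|---|
| 4 | 6 | $D_4^{(1)}$: central node 0, others 1 | 8 |
| 6 | 4 | $D_4^{(1)}$: all nodes 1 | 5 |
| 6 | 4 | $D_4^{(3)}$: $(1,0,1)$ | 6 |

Each contradicts (N). So $S_6\in B$ in type $E_8$.

It remains to check the bihomogeneous components $S_{a,b}=\sum_{\rm short}\lambda(x)^a\lambda(y)^b$. The regular element $\theta|_{\mathfrak s}\in W(F_4)$ is unique up to conjugacy [Sp]. Up to a common scalar, the short weights on $\mathfrak h$ in suitable orthonormal coordinates are
$$m=4:\quad \mu_4x_1,\quad \mu_4x_2,\quad \tfrac12\big((\pm1\pm i)x_1+(\pm1\pm i)x_2\big);$$
$$m=6:\quad \mu_6x_1,\quad \tfrac{\mu_6}{\sqrt{-3}}\big(x_1+\sqrt2\,\omega^jx_2\big).$$
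On $\mathfrak h^*$ the coefficients are conjugated. Put $x=(1,s)$ and $y=(-s,1)$, so that $q=0$. Then
$$m=4:\quad S_{4,4}=1+O(s),\qquad S_{5,1}=-12s+O(s^2);$$
$$m=6:\quad S_{3,3}=\tfrac{4\sqrt2}3+O(s),\qquad S_{4,4}=\tfrac{16\sqrt2}9s+O(s^2),\qquad S_{7,1}=-\tfrac{80}9s+O(s^2).$$
None is divisible by $q$. By conjugation the same holds in the transposed bidegrees. Lemma 5.1 gives $B=A$.

### 6.3. Case 3

If $\Psi=2A_2$, then $\mathfrak l'$ is $\mathfrak{sl}_3$, $\mathfrak{gl}_3$ or $\mathfrak{sl}_3^2$ in $E_6,E_7,E_8$. If $\Psi=E_6$, it is $\mathbb C$ or $\mathfrak{sl}_3$ in $E_7,E_8$. For each factor $\mathfrak{sl}_3$, some $\mathfrak g^\lambda$ is its standard module, with the rest of $\mathfrak l'$ acting trivially.

**Lemma 6.2.** *The automorphism $\sigma$ is trivial on $\mathfrak l'$. In type $E_8$, the group $W$ is the full centraliser of $\theta$ in $\operatorname{Aut}\Psi$, namely $G(6,1,2)$ or $G_{26}$.*

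*Proof.* Write $\sigma=\operatorname{Ad}(nst)$. Here $n$ is a product of cyclic permutation matrices in $r$ commuting copies of $SL_3$, $s\in S$, and $t\in\exp(\mathfrak t\cap\mathfrak l')$. The element $ns$ is $S$-conjugate to $n$ and centralises $\mathfrak l'$. So $\operatorname{Ad}(t)^3=1$.

On each standard module $\mathfrak g^\lambda$ above, $t$ has determinant $1$ and cube $1$. It is therefore scalar or conjugate to $\operatorname{diag}(1,\omega,\omega^2)$. For $m=3$, the second possibility contradicts (N).

For $m=6$, the map $\theta^3$ sends $\mathfrak g^\lambda$ to its dual, so it is an outer involution on each factor $\mathfrak{sl}_3$. In the second possibility, the degree-one part of that factor would have $SO_2$-weights $\pm(1,-2)$. It would have a nonconstant invariant, again contradicting (N). This proves the first assertion.

In $E_8$, every automorphism of $\Psi$ is induced by some $g$ normalising $\mathfrak s$. Suppose it commutes with $\theta$ on $\mathfrak s$. All outer involutions of $\mathfrak{sl}_3$ are conjugate. After adjusting $g$ in the centraliser of $\mathfrak s$, the maps $g\theta g^{-1}$ and $\theta$ therefore agree on $\mathfrak l$. They then differ by an element of $S$, because a Levi subgroup of an adjoint group has connected centre.

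The map $s\mapsto s\theta(s)^{-1}$ is onto $S$, so a further adjustment makes $g$ commute with $\theta$. The centraliser of $\theta$ is connected, as $E_8$ is simply connected. Thus $g\in G_0$. ∎

Put $\mathfrak f=\mathfrak g^\sigma\supset\mathfrak g_0$. By the lemma,
$$\dim\mathfrak f=\dim\mathfrak l'+\tfrac13(\dim\mathfrak g-\dim\mathfrak l).$$

**The subcase $\Psi=2A_2$.** Use coordinates $x_1,x_2$ belonging to the two factors. The group $W$ is an irreducible reflection subgroup of $G(6,1,2)$ containing $\omega$. So it is $G(3,1,2)$, $G(6,2,2)$ or $G(6,1,2)$.

In $E_6,E_7,E_8$ we get $\dim\mathfrak f=30,49,92$. By Kac's classification, $\mathfrak f$ is a Levi subalgebra. Choose $z=z^*$ with centraliser $\mathfrak f$.

Since $z$ commutes with $\mathfrak l'$, its components $z^\lambda$ with $\lambda\neq0$ belong to roots in $\Psi$. They are not all zero, because $[z,\mathfrak h]\ne0$. At $y=x^*$, the invariant $(z,(\operatorname{ad}x\operatorname{ad}y)^2z)$ equals $\sum\|z^\lambda\|^2|\lambda(x)|^4$. Its restriction is thus a nonzero combination of $u_1^2$ and $u_2^2$. By $W$-invariance, $p_{2,2}\in B$.

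Only $G(6,2,2)$ remains, and by Lemma 6.2 it does not occur in $E_8$. The weights nontrivial on both factors are those of $(3,3)$ and its dual, with multiplicity $3$, and those of $(3,\bar3)$ and its dual, with multiplicity $\nu=0$ in $E_6$ and $\nu=1$ in $E_7$.

The coefficient of $x_1^3y_2^3$ in $\operatorname{tr}((\operatorname{ad}x)^3(\operatorname{ad}y)^3)$ is therefore a nonzero multiple of $3-\nu$. The $G(6,1,2)$-invariant part of this trace already lies in $B$. So $g_3^+\in B$, and Lemma 5.1 gives $B=A$.

**The subcase $\Psi=E_6$.** In $E_7$ with $m=6$, the map $\theta^3$ interchanges $27$ and $\overline{27}$. It thus acts by $-1$ on $\mathfrak l'$, and (LF) applies. In the other cases $W=G_{26}$, by Lemma 6.2 for $E_8$ and by Vinberg's table [Vi] for $E_7$. This is the full centraliser of $\sigma$ in $\operatorname{Aut}\Psi$.

Let $\mathfrak e$ be the simple subalgebra with root system $\Psi$. As $\sigma$ fixes no nonzero vector of $\mathfrak s$, its grading on $\mathfrak e$ is
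$$\mathfrak e=\mathfrak{sl}_3^3\oplus(\mathbb C^3)^{\otimes3}\oplus(\mathbb C^{3*})^{\otimes3}.$$
We have $\dim\mathfrak f=43$ or $86$, so $\mathfrak f$ has type $A_5+A_2$ or $E_6+A_2$. It contains the full-rank subalgebra $\mathfrak e^\sigma\oplus\mathfrak l'$. By rank, its ideal $\mathfrak a$ of type $A_2$ is a factor of this subalgebra. This factor is not $\mathfrak l'$, since otherwise $\mathfrak e\subset\mathfrak f$. Take $\mathfrak a$ to be the first factor of $\mathfrak e^\sigma$.

For $a\equiv b\pmod3$, define the $G_0$-covariant
$$\Pi_{a,b}(x,y)=\operatorname{pr}_{\mathfrak a}\circ(\operatorname{ad}x)^a(\operatorname{ad}y)^b|_{\mathfrak a}\in\operatorname{End}\mathfrak a .$$
We compute it on $\mathfrak h\oplus\mathfrak h^*$. In suitable bases, $\mathfrak h$ is the standard Cartan subspace spanned by
$$v_j=\sum_{i\in\mathbb Z/3}e_i\otimes e_{i+j}\otimes e_{i+2j},\qquad j\in\mathbb Z/3 .$$
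The roots occurring in the three $v_j$ span mutually orthogonal systems $A_2$. In the corresponding subalgebra $\mathfrak m_j\cong\mathfrak{sl}_3$, the vector $v_j$ is a multiple of a cyclic permutation matrix $C$. The dual vector is a multiple of $C^{-1}$.

Write $D=\operatorname{diag}(1,\omega,\omega^2)\in\mathfrak a$ as $\sum D_j$ with $D_j\in\mathfrak m_j$. The roots in $v_j$ take the values $1,\omega,\omega^2$ on $D$, so $CD_jC^{-1}=\omega^{\pm1}D_j$. Therefore
$$(\operatorname{ad}x)^a(\operatorname{ad}y)^bD=\sum_jc_j\,x_j^ay_j^bD_j,\qquad c_j\ne0 .$$
Let $Xe_i=e_{i+1}$. The element $(1,X,X^2)$ centralises $\mathfrak a$ and permutes the $v_j$ cyclically. So the $c_j$ are equal, and each $D_j$ projects to $D/3$. After rescaling $\Pi_{a,b}$, we obtain
$$\Pi_{a,b}(x,y)D=p_{a,b}(x,y)\,D .\tag{3}$$

Let $SL_3$ act diagonally on the three tensor factors. The fixed space of the Heisenberg group $\langle X,D\rangle$ is $\mathfrak h$. Its normaliser $N$ therefore acts on $\mathfrak h$ through $W$. It also permutes transitively the eight lines $\mathbb CX^iD^j$, $(i,j)\ne(0,0)$, whose direct sum is $\mathfrak a$.

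The group $W$ contains $G(3,1,3)$ in these coordinates. Indeed, it contains $-1$ and the cyclic permutation above. The element $e_i\mapsto-e_{-i}$ sends $v_j$ to $-v_{-j}$. For $\xi^3=\omega$, the element $\operatorname{diag}(\xi^{-2},\xi,\xi)$ multiplies $v_0$ by $\omega$ and fixes $v_1,v_2$.

Hence any $F\in A$ is a polynomial $P$ in the $p_{a,b}$. Substitute $\Pi_{a,b}$ for $p_{a,b}$, in any order. By (3), $P(\Pi)$ acts on $D$ by $F(x,y)$. By $N$-equivariance and the $W$-invariance of $F$, it acts by that scalar on all eight lines. So $\frac18\operatorname{tr}_{\mathfrak a}P(\Pi)$ is an invariant restricting to $F$.

This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

We return to the notation of §1 and construct a trace map by duality. In the adjoint case, a closely related complex appears in [Gi].

**Step 1: the fixed subspace.** For $z\in M_0=M^T$ we have $(\mathfrak gz)^T=(\operatorname{Lie}L)z$. So $Gz\cap M_0$ is a finite union of $L$-orbits, each open and closed in it. Also $V^T=\mathfrak h\oplus(\operatorname{Lie}L)x$ for generic $x\in\mathfrak h$.

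Thus $(L/T,V^T)$ is visible, stable and polar, with Cartan subspace $\mathfrak h$ and finite generic stabiliser. Let $W_L\subset W$ be its Weyl group. By (LF),
$$\mathbb C[M_0]^L/(\mu_L)^L\cong A_L:=\mathbb C[\mathfrak h\oplus\mathfrak h^*]^{W_L}.\tag{4}$$

**Step 2: the trace.** Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\ge0}$. Put $\mathfrak n=\mathfrak g_{>0}$ and $n=\dim\mathfrak n$, so that $\dim M_{<0}=2n$. The map
$$p:\widetilde M=G\times^PM_{\ge0}\longrightarrow M$$
is proper, and $\dim\widetilde M=\dim M-n$.

Let $\mathcal K=\mathcal O_M\otimes\bigwedge\mathfrak g$ be the Koszul complex of $\mu$. For $\xi\in\mathfrak n$, the function $\mu_\xi$ vanishes on $M_{\ge0}$. So $\mu$ also defines a Koszul complex $\widetilde{\mathcal K}$ on $\widetilde M$, built from the bundle with fibre $\mathfrak g/\mathfrak n$. There is a natural morphism $u:\mathcal K\to Rp_*\widetilde{\mathcal K}$.

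The line bundle $\omega_p\otimes\det(\mathfrak g/\mathfrak n)^{-1}$ is associated with the character
$$(\det\mathfrak n)^2\otimes(\det M_{>0})^{-1},$$
which is trivial by hypothesis. Koszul self-duality and Grothendieck duality therefore give
$$\mathcal K^\vee\cong\mathcal K[-\dim G],\qquad (Rp_*\widetilde{\mathcal K})^\vee\cong Rp_*\widetilde{\mathcal K}[-\dim G].$$
Dualising $u$ gives a $G$-equivariant morphism $v:Rp_*\widetilde{\mathcal K}\to\mathcal K$.

Give linear functions degree $1$ and Koszul generators degree $2$. The grading shifts in the two dualities are $2\dim G$ and $2(\dim G-n)+2n$. They agree, so $v$ has degree zero.

For $a\in\mathbb C[M_0]^L$, define $\tilde a[g,z]=a(z_0)$, where $z_0$ is the degree-zero component of $z$. Put
$$\operatorname{Tr}(a)=H^0(v)(\tilde a)\in\mathbb C[\mu^{-1}(0)]^G .$$
This map is $\mathbb C[M]^G$-linear, because $F(z)=F(z_0)$ for invariant $F$ and $z\in M_{\ge0}$.

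An element $a\in(\mu_L)^L$ has the form $\langle\mu_L,\phi\rangle$ for an equivariant polynomial map $\phi:M_0\to\operatorname{Lie}L$. The space $\operatorname{Lie}L=\mathfrak g_{\ge0}/\mathfrak n$ is a $P$-submodule of $\mathfrak g/\mathfrak n$. So $\tilde a$ is the boundary of a global section of $\widetilde{\mathcal K}^{-1}$. By (4), $\operatorname{Tr}$ factors through $A_L$.

**Step 3: the trace is nonzero at a generic point.** Let $z\in\mathfrak h\oplus\mathfrak h^*$ be generic. Its orbit is closed and $G_z^\circ=T$.

A limit along our cocharacter that stays in the same $G$-orbit is conjugate to the original point under the unipotent radical of $P$ [BMRT, Theorem 3.3]. Hence each point of $p^{-1}(z)$ has the form $[g,z']$ with $z'\in Gz\cap M_0$.

The $G_z$-orbits in this fibre correspond to the finitely many closed $L$-orbits in $Gz\cap M_0$. Each is finite, since $G_{z'}^\circ=T\subset P$. Thus the fibre is finite, and the functions $\tilde a$ restrict to all its $G_z$-invariant functions.

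At $[1,z']$ the map $p$ is an immersion, since $\mathfrak g_{<0}\to M_{<0}$, $\xi\mapsto\xi z'$, is injective. Work in the completion at $z'$, where this branch is smooth of codimension $n$. Extend a frame of the bundle $\mathfrak n$ on the branch to sections of $\mathfrak g\otimes\mathcal O_M$.

The corresponding $n$ components of $\mu$ vanish on the branch. Their differentials are independent, because $\mu(z')=0$ and $\mathfrak n\cap\mathfrak g_{z'}=0$. They therefore generate its ideal. Consequently $\mathcal K\to\widetilde{\mathcal K}$ is a quasi-isomorphism for each branch.

After completion at $z$, the map $u$ is thus split injective, so $v$ is split surjective. It induces a nonzero $G_z$-invariant functional on the functions on $p^{-1}(z)$. By averaging, $\operatorname{Tr}(a)(z)\ne0$ for some $a$.

**Step 4: conclusion.** The map $\operatorname{res}\circ\operatorname{Tr}:A_L\to A$ is nonzero, $B$-linear and of degree zero. It is $A$-linear, since $B$ and $A$ have the same fraction field.

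The extension $A\subset A_L$ of normal domains is unramified in codimension one, because $W$ has no reflections on $\mathfrak h\oplus\mathfrak h^*$. So the map has the form
$$a\longmapsto\sum_{w\in W/W_L}w(ca)\qquad\text{for some }c\in A_L .$$
By degree, $c$ is a nonzero constant. Taking $a\in A$ shows that $\operatorname{res}$ is surjective.

Also $\operatorname{Tr}(1)$ is a nonzero constant. If $F\in\mathbb C[M]^G$ and $\operatorname{res}F=0$, then
$$F\cdot\operatorname{Tr}(1)=\operatorname{Tr}(\operatorname{res}F)=0\quad\text{in }\mathbb C[\mu^{-1}(0)].$$
Hence $\mathbb C[\mu^{-1}(0)]^G\cong A$.

By Lemma 2.1, this isomorphism factors as
$$\mathbb C[\mu^{-1}(0)]^G\twoheadrightarrow\operatorname{gr}(\mathcal D(V)/\mathcal D(V)\mathfrak g_\chi)^G\longrightarrow\operatorname{gr}A_\kappa .$$
Both arrows are therefore isomorphisms. ∎

**Examples.** The following stable θ-representations are balanced. They have positive-dimensional generic stabiliser and are not symmetric spaces.

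- $SL_3\times SL_6$ on $\mathbb C^3\otimes\bigwedge^2\mathbb C^6$, with $W=G_{26}$. Here $L/T$ has type $3A_2$.
- $SL_4\times SL_4\times SL_2$ on $\operatorname{Mat}_4\otimes\mathbb C^2$, with $W=G_8$. If $a_i,b_i$ are the standard weights of the two factors $SL_4$, both characters equal $2\sum_{i<j}(a_i-a_j+b_i-b_j)$.
- For even $m\ge4$, the grading of $\mathfrak{so}_{mr+2}$ in which $\gamma$ has eigenvalue $1$ with multiplicity $r+2$, and every other $m$-th root of unity with multiplicity $r$. Here $W=G(m,1,r)$ and $T=SO_2$. Both characters are the $2r$-th power of the positive weight of $SO_2$.
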